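\documentstyle[preprint,aps]{revtex}

\begin{document}
\draft
\title{{\bf Classical Limit of Renormalized Quantum Anosov Maps:}\\
{\bf Equidistribution of All Eigenstates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dana's renormalization of quantum Anosov maps (QAMs), which merges the $k$
allowed boundary conditions (BCs) into one, is extended to all invariant
lattices of BCs. For a QAM with $\hbar =2\pi /p$ and any smooth
perturbation, it is shown that {\em all} eigenstates at
$\hbar ^{\prime }=\hbar /M^{2}$ equidistribute, along a density-one set of
integers $M$, if and only if the QAM has no ``flat band''. A flat band
produces eigenstates completely localized on a periodic orbit. It is
topologically forbidden for $p=1$ and can occur for $p\geq 2$, but only at
isolated perturbation strengths. Along the original sequence
$\hbar ^{\prime }=\hbar /k^{n}$, every perturbation has a complete eigenbasis
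equidistributing at the rate $(\hbar ^{\prime })^{1/2}$.\newline
\end{abstract}

\pacs{PACS numbers: 05.45.Mt, 03.65.Sq, 11.10.Gh}

Quantized torus maps are among the few chaotic systems whose individual
eigenstates can be studied in the classical limit. Their states obey boundary
conditions (BCs), labeled by a Bloch wave vector in a Brillouin zone (BZ). A
cat map \cite{hb} with matrix $A$ preserves only $k=|2-{\rm Tr}(A)|$ BCs, and
so do its perturbations \cite{kmr}. As in Ref. \cite{dana}, we call these
systems quantum Anosov maps (QAMs), however strong the perturbation. Dana
\cite{dana} showed that the $k$ eigenvalue problems of a QAM $U$ combine into a
single one, for a renormalized QAM ${\cal R}(U)$ with Planck's constant
$\hbar /k$. He deduced that ${\cal R}^{n}(U)$ has, at fixed BCs, a complete
basis of ``crystalline'' eigenstates \cite{n,yan}. For a fraction $1-1/k$ of
these states, however, the unit cell obtained is only $k$ times smaller than
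the torus, no matter how large $n$ is. Their distribution in the classical
limit is thus left undetermined.\newline

Much more is known for unperturbed cat maps. Kurlberg and Rudnick \cite{kr}
proved that all eigenstates equidistribute when the dimension $N$ grows along
a set of density one. This was later made quantitative and extended to
higher-dimensional tori \cite{osv}. Along powers of a suitable prime, the rate
$N^{-1/4+o(1)}$ is known for all eigenstates \cite{bs}. The Hecke eigenbases
attain $N^{-1/2}$ for prime $N$ \cite{gh}, but can fail to do so for prime
powers \cite{kel}. For exceptional $N$, a periodic orbit can carry half of the
probability, and no more \cite{fnd}. These results use the exact propagation of
observables by a linear map, which is lost under perturbation. We know of no
equidistribution theorem covering all eigenstates for prescribed perturbations
of arbitrary strength (see Ref. \cite{rev} for a review).\newline

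In this Letter, we obtain such a theorem in the classical limit generated by
renormalization. We first extend the reduction to fixed BCs to every invariant
lattice of Bloch vectors, including vectors that are not individually allowed.
This gives transformations ${\cal R}_{M}$ with $\hbar ^{\prime }=\hbar /M^{2}$,
for all integers $M\geq 1$. We then find a {\em necessary and sufficient}
condition for all eigenstates of ${\cal R}_{M}(U)$ to equidistribute for almost
all $M$. When it fails, there is {\em complete} localization on a periodic
orbit. Finally, we show that ${\cal R}^{n}(U)$ has a complete eigenbasis
equidistributing at the rate $N^{-1/2}$, for every perturbation and all allowed
BCs. The precise statements are (A)--(C) below.\newline

Let $z=(u,v)$ run over a $2\pi \times 2\pi $ torus, with
$[\hat{u},\hat{v}]=i\hbar $ and $\hbar =2\pi /p$, $p$ a fixed integer. The matrix
$A\in SL(2,{\bf Z})$, $|{\rm Tr}(A)|>2$, has eigenvalues $\lambda ^{\pm 1}$,
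$|\lambda |>1$, and eigenvectors $e_{\pm }$ with $e_{+}\wedge e_{-}=1$, where
$x\wedge y=x_{1}y_{2}-x_{2}y_{1}$. The QAM is $U=U_{A}U_{1}$. Here $U_{A}$
quantizes $A$, and $U_{1}$ is the one-step evolution operator of a smooth real
Hamiltonian $H$, periodic in $z$ and possibly time dependent. We write
${\rm e}(t)=\exp (2\pi it)$ and denote various constants by $C$. The operators
$W(x)=\exp (i\hat{z}\wedge x)$, $x\in {\bf R}^{2}$, satisfy
\begin{equation}
W(x)W(y)={\rm e}\left( -\frac{x\wedge y}{2p}\right) W(x+y),\quad
U_{A}W(x)U_{A}^{-1}=W(Ax),\quad \Vert [U_{1},W(y)]\Vert \leq C|y|.
\label{weyl}
\end{equation}
The last relation holds since $U_{1}$ is a rapidly convergent series in $W(m)$,
$m\in {\bf Z}^{2}$. The torus translations are $W(pm)$. Fix one allowed BC and
let ${\cal S}_{0}$ be its $p$-dimensional space of states. Then
${\cal S}_{x}=W(x){\cal S}_{0}$ is the space whose Bloch vector is displaced by
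$\hbar x$, and we identify the BZ with ${\bf R}^{2}/{\bf Z}^{2}$. Operators
will act on the orthogonal sum of these spaces, and $\Psi (x)$ will denote the
component of a state in ${\cal S}_{x}$. Since $U_{1}$ preserves each
${\cal S}_{x}$,
\begin{equation}
U{\cal S}_{x}={\cal S}_{Ax},\qquad W(y){\cal S}_{x}={\cal S}_{x+y}.
\label{move}
\end{equation}

We now define the general renormalization. Let $\Lambda =B{\bf Z}^{2}$,
$\det (B)>0$, be any $A$-invariant lattice containing ${\bf Z}^{2}$. Introduce
variables $z^{\prime }$ by $z^{\prime }\wedge m=z\wedge Bm$ for all $m$, so that
$\hbar ^{\prime }=\hbar \det (B)$. The renormalized QAM is $U$ written in these
variables, with linear part $B^{-1}AB$. The Fourier modes on the new torus are
the operators $W(Bm)$. Its torus translations are the $W(p\xi )$ with
$\xi \wedge \Lambda \subset {\bf Z}$, and by (\ref{weyl}) they have the same
eigenvalues on ${\cal S}_{x}$ and ${\cal S}_{y}$ exactly when
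$x-y\in \Lambda $. A {\em fixed} renormalized BC therefore has the space of
states
\begin{equation}
{\cal S}^{\prime }=\bigoplus_{x\in X}{\cal S}_{x},\qquad
X=(x_{0}+\Lambda )/{\bf Z}^{2},\qquad N=\dim {\cal S}^{\prime }=p/\det (B),
\label{red}
\end{equation}
and it is allowed when $AX=X$. Dana's ${\cal R}^{n}$ is the case
$B=(A-I)^{-n}$, multiplied on the right by ${\rm diag}(1,-1)$ if the
determinant is negative. We define ${\cal R}_{M}$ by $B=I/M$. All cat maps are
fixed points of ${\cal R}_{M}$, without time reversal.\newline

By (\ref{move}), the eigenvalue problem on (\ref{red}) splits over the orbits of
$A$ in $X$. If $x$ has period $t$ and $U^{t}\phi =\gamma ^{t}\phi $ with
$\phi \in {\cal S}_{x}$, then
\begin{equation}
\Psi =t^{-1/2}\sum_{s=0}^{t-1}\gamma ^{-s}U^{s}\phi  \label{orb}
\end{equation}
is an eigenstate. Taking, for each orbit, $p$ orthonormal vectors $\phi $ and all
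$t$ roots $\gamma $ gives a complete orthonormal {\em orbit basis}. For $H=0$ and
square $N$, such states go back to Refs. \cite{n,kn}. Two facts will be used
repeatedly. For any eigenstate, the norm $|\Psi (x)|$ is $A$-invariant. Also, the
restriction of $\Psi $ to an invariant subset of $X$ satisfies the same eigenvalue
equation.\newline

Different BCs can be compared by means of the operators
\begin{equation}
S_{\mp }(a)=\lim_{t\rightarrow \pm \infty }U^{-t}W(aA^{t}e_{\mp })U^{t},
\qquad a\in {\bf R},  \label{hol}
\end{equation}
which are the stable and unstable holonomies of hyperbolic dynamics \cite{bp}. By
(\ref{weyl}), consecutive terms differ in norm by at most
$C|a||\lambda |^{-|t|}$. Thus $S_{\pm }$ are one-parameter unitary groups, and
\begin{equation}
\Vert S_{\pm }(a)-W(ae_{\pm })\Vert \leq C|a|,\qquad
US_{\pm }(a)U^{-1}=S_{\pm }(\lambda ^{\pm 1}a).  \label{sc}
\end{equation}
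Let $\Gamma ={\bf R}\ast {\bf R}$ be the group of words $g$ in the two kinds of
steps, and $S(g)$ the corresponding product of operators (\ref{hol}). A word
describes a polygonal path with some total displacement $y_{g}$. Let
$\Gamma _{1}=\Gamma $ and $\Gamma _{i+1}=[\Gamma ,\Gamma _{i}]$, so that
$\Gamma _{2}$ consists of the closed paths. Their signed area $\alpha (g)$ is
additive and invariant under conjugation. We normalize it to be $ab$ for the
commutator of the steps $ae_{+}$ and $be_{-}$. For real $c$, put
\begin{equation}
{\cal E}_{c}(x)=\{\phi \in {\cal S}_{x}:\ S(g)\phi ={\rm e}(c\alpha (g))\phi
\ \ \mbox{for all }g\in \Gamma _{2}\}.  \label{band}
\end{equation}
For $H=0$, all states lie in ${\cal E}_{-1/p}$. We say that $U$ has a {\em flat
band} if ${\cal E}_{0}\neq 0$; ``flat'' refers to the vanishing of the curvature
$c$. Finally, for a smooth function $f$ on the renormalized torus, with Weyl
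quantization $\hat{f}$ and mean $\bar{f}$, and a normalized state $\Psi $, let
${\cal D}(f,\Psi )=|\langle \Psi |\hat{f}|\Psi \rangle -\bar{f}|$. Our results
are as follows.\newline

(A) {\em If $U$ has no flat band, there is a set of integers $M$ of density one
along which $\max_{\Psi }{\cal D}(f,\Psi )\rightarrow 0$ for every $f$. The
maximum is over all eigenstates of ${\cal R}_{M}(U)$ at all allowed BCs. If $U$
has a flat band, then for all $M$ in an arithmetic progression there are
eigenstates whose distributions converge to the uniform measure on one periodic
orbit of $A$.}

(B) {\em For $p=1$ there is no flat band, whatever $H$. For any $p$ and $H$, the
real $\kappa $ for which the Hamiltonian $\kappa H$ gives a flat band are nonzero
and have no finite accumulation point. For every $A$ and $p\geq 2$, some $H$
gives a flat band.}

(C) {\em Let $k\geq 2$, $n\geq 1$ and $N=k^{n}p$. For every $H$ and every allowed
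BC, each state in an orbit basis of ${\cal R}^{n}(U)$ satisfies
${\cal D}(f,\Psi )\leq C_{f}N^{-1/2}$. For the Hamiltonian $\kappa H$, with
$\kappa $ outside a countable set, every eigenstate satisfies
${\cal D}(f,\Psi )\leq C_{f}\,n^{C}N^{-1/4}$. The constants do not depend on $H$
or $\kappa $.}\newline

We begin with some properties of (\ref{band}). The spaces ${\cal E}_{c}(x)$ are
orthogonal for different $c$. The operators $S(g)$ carry them from any point of
the BZ to any other, so only finitely many $c$ occur. Let $P_{c}$ be their
projectors and $P_{\ast }=1-\sum_{c}P_{c}$. The rescaling in (\ref{sc}) preserves
areas, so each of these projectors $P$ commutes with $U$ as well as with
$S_{\pm }$. Then (\ref{sc}) gives
\begin{equation}
\Vert [P,W(y)]\Vert \leq C|y|.  \label{lip}
\end{equation}
For $y=ae_{+}+be_{-}$ we also write $S(y)=S_{+}(a)S_{-}(b)$. Then
$US(y)U^{-1}=S(Ay)$ and $\Vert S(y)-W(y)\Vert \leq C|y|$.\newline

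It is useful to have a matrix form of these objects. If $V$ maps each
${\cal S}_{x}$ to ${\cal S}_{x+y}$, for a given $y\in {\bf R}^{2}$, let $V[x]$ be
the restriction of $W(x)^{-1}W(y)^{-1}VW(x)$ to ${\cal S}_{0}={\bf C}^{p}$. Let
$G_{t}(x)$ be the restriction of $W(A^{t}x)^{-1}U^{t}W(x)$, so that
$G_{t}(x)=G_{1}(A^{t-1}x)\cdots G_{1}(x)$ for $t>0$. All these are functions on
the torus ${\cal T}={\bf R}^{2}/p{\bf Z}^{2}$. The function $G_{1}$ is smooth, and
$P_{\ast }[x]$ is Lipschitz by (\ref{lip}). From (\ref{weyl}),
\begin{equation}
(VV^{\prime })[x]={\rm e}\left( -\frac{y\wedge y^{\prime }}{2p}\right)
V[x+y^{\prime }]V^{\prime }[x],\quad
(U^{-t}W(A^{t}y)U^{t})[x]=G_{t}(x+y)^{-1}G_{t}(x).  \label{mat}
\end{equation}
The flows $(x,\phi )\mapsto (x+ae_{\pm },S_{\pm }(a)[x]\phi )$ generate an action
$(x,\phi )\mapsto (x+y_{g},\Omega _{g}(x)\phi )$ of $\Gamma $ on
${\cal T}\times {\bf C}^{p}$, continuous in $x$ and in the step lengths. For closed
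$g$, one has $S(g)[x]={\rm e}(-\alpha (g)/p)\Omega _{g}(x)$.\newline

We now prove (B). For $p=1$, write
$S_{\pm }(a)[x]={\rm e}(\varphi _{\pm }(a,x))$, with $\varphi _{\pm }$ continuous,
periodic in $x$, and zero at $a=0$. If the band is flat, the total phase around a
rectangle is an integer. By continuity it is zero, i.e.,
\[
\varphi _{+}(a,x+be_{-})+\varphi _{-}(b,x)-\varphi _{-}(b,x+ae_{+})
-\varphi _{+}(a,x)=ab.
\]
This is impossible, since the left side has zero mean over $x$. The obstruction is
the nonzero Chern index \cite{l} of the family ${\cal S}_{x}$.

For general $p$ and complex $\kappa $, the matrices $G_{1}^{\pm 1}$ are entire in
$\kappa $, with norm at most $\exp (C|{\rm Im}\,\kappa |)$. By (\ref{mat}), the
limits (\ref{hol}) converge locally uniformly in the strip
$2C|{\rm Im}\,\kappa |<\log |\lambda |$. Take a rectangle $g$ of area $p/2$. The
function $\det (S(g)[0]-1)$ is analytic in the strip, vanishes whenever there is a
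flat band, and equals $(-2)^{p}$ at $\kappa =0$. This gives the second assertion.

Now let $p\geq 2$. The spaces ${\cal S}_{x}$ have real dimension $2p>3$, so a
generic section over the BZ, or over its product with an interval, has no zeros.
Hence there are a smooth unit section $\chi (x)\in {\cal S}_{x}$ and a smooth path
of unit sections $\chi _{t}$ from $\chi (x)$ to $U_{A}^{-1}\chi (Ax)$. The Hermitian
matrices
\[
i\hbar \left( |\dot{\chi}_{t}\rangle \langle \chi _{t}|
-|\chi _{t}\rangle \langle \dot{\chi}_{t}|
-\langle \chi _{t}|\dot{\chi}_{t}\rangle \,|\chi _{t}\rangle \langle \chi _{t}|
\right)
\]
generate this path. They define a smooth periodic Hamiltonian, because the $W(m)$
with $m$ mod $p$ span all matrices on ${\cal S}_{x}$ and the $W(pm)$ act as the
Fourier modes in $x$. For this Hamiltonian, $U\chi (x)=\chi (Ax)$. Then (\ref{hol})
gives $S_{\pm }(a)\chi (x)=\chi (x+ae_{\pm })$, so that
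$\chi (x)\in {\cal E}_{0}(x)$. This completes the proof of (B).\newline

Next, we show that a flat band causes localization. On ${\cal E}_{0}$, the $S(y)$
form a representation of ${\bf R}^{2}$. The $S(m)$, $m\in {\bf Z}^{2}$, preserve
${\cal E}_{0}(0)$ and have there joint eigenvalues ${\rm e}(\theta \wedge m)$, for
finitely many $\theta \in {\bf R}^{2}/{\bf Z}^{2}$. The operator $U$ maps the
$\theta $-eigenspace to the $A\theta $-eigenspace. Hence each $\theta $ has some
period $t$ and is rational. Fix one, and let $M\equiv 1$ modulo its denominator.
Choose a unit vector $\phi _{0}$ in its eigenspace with
$U^{t}\phi _{0}=\gamma ^{t}\phi _{0}$. The state
\[
\phi =M^{-1}\sum_{\xi \ {\rm mod}\ M}{\rm e}(-\theta \wedge \xi )\,
S(\xi /M)\phi _{0}
\]
is well defined and normalized. It satisfies $U^{t}\phi =\gamma ^{t}\phi $ and
$S(m/M)U^{s}\phi ={\rm e}(A^{s}\theta \wedge m)U^{s}\phi $. Inserted in
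(\ref{orb}), it therefore gives a normalized eigenstate of ${\cal R}_{M}(U)$ with
\[
\langle \Psi |W(m/M)|\Psi \rangle =\frac{1}{t}\sum_{s=0}^{t-1}
{\rm e}(A^{s}\theta \wedge m)+O(|m|/M).
\]
The limiting distribution is the uniform measure on the orbit of $2\pi \theta $.
This is the second part of (A).\newline

We turn to the first part of (A). Fix $m\neq 0$ and $\delta >0$, and put
$\tau =m/M$. By a diagonal argument, it suffices to show that the fraction of
$M\in (M_{0},2M_{0}]$ admitting a normalized eigenstate with
\begin{equation}
|\langle \Psi |W(\tau )|\Psi \rangle |\geq \delta  \label{bad}
\end{equation}
tends to zero as $M_{0}\rightarrow \infty $. By (\ref{lip}), the cross terms between
the components $P_{c}\Psi $ and $P_{\ast }\Psi $ are $O(1/M)$. We may thus treat
each component separately. We shall use the times
\[
t_{j}=10\cdot 2^{j}T,\qquad j=1,2,\ldots ,\qquad
T=\lceil \log M_{0}/\log |\lambda |\rceil .
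\]
For a fixed integer vector $\xi \neq 0$ and large $|s|$, the number
$|\xi \wedge A^{s}m|$ is comparable to $|\lambda |^{|s|}$, since the
eigendirections are irrational.\newline

Consider first a state in ${\cal E}_{c}$, where $c\neq 0$ by hypothesis. Here we use
anticommutation, as in Ref. \cite{nt}. The unitary operators
$S_{j}=S(A^{-t_{j}}\tau )$ all have the same expectation value,
$\langle W(\tau )\rangle +O(1/M)$. They commute up to the phases
${\rm e}(c\,m\wedge A^{t_{i}-t_{j}}m/M^{2})$. The integers $(t_{j}-t_{i})/T$, $i<j$,
are distinct and at least $20$. By Weyl's criterion and van der Corput's estimate
\cite{vdc}, any finite number of these phases become independent and uniform as $M$
ranges over $(M_{0},2M_{0}]$.

Fix $r$. By trying many disjoint $r$-tuples of indices, we find for all but a
vanishing fraction of $M$ an $r$-tuple whose phases are all within $1/r$ of $-1$.
The mean $\bar{S}$ of the corresponding $S_{j}$ obeys
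\[
2|\langle \bar{S}\rangle |^{2}\leq
\Vert \bar{S}^{\dagger }\bar{S}+\bar{S}\bar{S}^{\dagger }\Vert \leq 3/r.
\]
For large $r$, this excludes (\ref{bad}).\newline

To treat $P_{\ast }$, we first show that {\em a vector fixed by $S(\Gamma _{d})$,
for some $d\geq 3$, is annihilated by $P_{\ast }$.} These vectors form a
$\Gamma $-invariant subbundle ${\cal N}$ over the BZ. Suppose that $\Gamma _{i+1}$
acts trivially on ${\cal N}$, with $i\geq 2$. Then $\Gamma _{i}$ acts centrally, and
${\cal N}$ splits into invariant subbundles on which $\Gamma _{i}$ acts by scalars
independent of $x$. They are continuous, as in (\ref{lip}). Consider one of them, of
rank $p_{1}$.

If $i\geq 3$, any $g\in \Gamma _{i-1}$ is closed. The determinant of $S(g)$ on the
subbundle is ${\rm e}(\varphi (x))$ with $\varphi $ continuous and periodic, because
$g$ can be shrunk to a point through closed paths. The group commutator of
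$S_{\pm }(a)$ and $S(g)$ is a scalar and a continuous character of $a$, say
${\rm e}(\omega a)$. Taking determinants and using continuity in $a$, we get
\[
p_{1}\omega a=\varphi (x-ae_{\pm })-\varphi (x).
\]
The right side is bounded, so $\omega =0$. These commutators generate $\Gamma _{i}$
modulo $\Gamma _{i+1}$, and hence $\Gamma _{i}$ also acts trivially. We descend in
this way to $i=2$. The commutator of $S_{+}(a)$ and $S_{-}(b)$ is then a continuous
bicharacter ${\rm e}(cab)$. Since conjugates of these commutators generate
$\Gamma _{2}$, the subbundle lies in ${\cal E}_{c}$, as claimed.\newline

We deduce that the propagators on the range of $P_{\ast }$ become highly
oscillatory. For a function $F$ on ${\cal T}$, put
$\partial _{y}F(x)=F(x)F(x+y)^{\ast }$. The Gowers norm \cite{gow} is defined by
$\Vert F\Vert _{d}^{2^{d}}=\int \partial _{y_{1}}\cdots \partial _{y_{d}}F(x)$, with
normalized integration over $x,y_{1},\ldots ,y_{d}\in {\cal T}$. We claim that every
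matrix entry $F_{L}(x)$ of $G_{L}(x)P_{\ast }[x]$ satisfies
\begin{equation}
\lim_{L\rightarrow \infty }\Vert F_{L}\Vert _{d}=0\qquad (d\geq 3).  \label{dec}
\end{equation}
Consider the $L^{2}$ functions of $(x,y_{1},\ldots ,y_{d})$ with values in the tensor
product of the ranges of $P_{\ast }[x+\sum_{j}\omega _{j}y_{j}]$,
$\omega \in \{0,1\}^{d}$. Factors with $\sum_{j}\omega _{j}$ odd are complex
conjugated. Let $V$ be the unitary operator that moves all points by $A$ and applies
$G_{1}$ to each factor. Then $\Vert F_{L}\Vert _{d}^{2^{d}}$ is a matrix element of
$V^{L}$ between fixed vectors. It suffices to show that every weak limit point $Z$ of
$V^{L}$ vanishes.

For each $j$, a word $g$ defines a unitary operator $g^{(j)}$, which translates
$y_{j}$ by $y_{g}$ and applies $\Omega _{g}$ to the factors with $\omega _{j}=1$. The
two basic flows $\Sigma _{\pm }(a)$ of this action are strongly continuous, and
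$V^{L}\Sigma _{\pm }(a)=\Sigma _{\pm }(\lambda ^{\pm L}a)V^{L}$. Passing to the limit
gives $\Sigma _{+}(a)Z=Z=Z\Sigma _{-}(a)$. Now $Z$ is normal, since it belongs to the
commutative von Neumann algebra generated by $V$. The ranges of $Z$ and
$Z^{\dagger }$ thus have the same closure, and any $\chi $ in it is fixed by all the
$g^{(j)}$. This is a form of Hopf's argument \cite{cou}.

As in the cube groups of Host and Kra \cite{hk}, the nested commutator of
$g_{1}^{(1)},\ldots ,g_{d}^{(d)}$ moves no point and acts only on the factor
$\omega =(1,\ldots ,1)$. It acts there by the nested commutator of
$g_{1},\ldots ,g_{d}$. Such words generate $\Gamma _{d}$, on which
$\Omega _{g}(x)=S(g)[x]$. Using rational steps and continuity, we see that almost
everywhere this factor of $\chi $ lies in ${\cal N}$. It also lies in the range of
$P_{\ast }$, so $\chi =0$. This proves (\ref{dec}).\newline

Some arithmetic is now needed. Fix a small $\eta >0$. Call $M\in (M_{0},2M_{0}]$
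{\em good} if $M=qM^{\prime }$, where $q\in [M_{0}^{\eta },M_{0}^{1/3}]$ is a prime
not dividing $M^{\prime }$, with two properties:

(i) $A$ has distinct eigenvalues in ${\bf Z}/q{\bf Z}$, and $A^{t_{\ast }}$ has order
at least $q^{1/4}$ mod $q$, where $t_{\ast }$ is the order of $A$ mod $M^{\prime }$.

(ii) If $A^{s}\xi \equiv \xi ^{\prime }$ mod $q$, for integer vectors with
$|\xi |\leq \log q$, $|\xi ^{\prime }|\leq q^{1/3}$ and for $|s|\leq \log ^{2}q$, then
$A^{s}\xi =\xi ^{\prime }$.

We show that all but a fraction $C/\log (1/\eta )+o(1)$ of the $M$ are good. A prime
in $[q_{0},2q_{0}]$ violating (ii) divides one of $O(q_{0}^{2/3}\log ^{4}q_{0})$
nonzero vectors, each having $O(\log q_{0})$ such divisors. A prime in this interval
for which $A$ has order below $q^{1/3}$ divides the product of the $\det (A^{t}-I)$,
$1\leq t\leq (2q_{0})^{1/3}$, whose logarithm is $O(q_{0}^{2/3})$ in absolute value.
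Both kinds of primes therefore number $O(q_{0}^{3/4})$, and we discard them.

The remaining primes in $[M_{0}^{\eta },M_{0}^{1/3}]$ for which
$\Delta ={\rm Tr}(A)^{2}-4$ is a quadratic residue have
$\sum 1/q=\frac{1}{2}\log [1/(3\eta )]+o(1)$. By the Tur\'{a}n--Kubilius inequality,
all but the stated fraction of $M$ are divisible by one of them. The $M$ divisible by
some $q^{2}$ are negligible.

Finally, fix $q$. A prime power $d$ dividing $t_{\ast }$ must divide $M^{\prime }$, or
else $q^{\prime }\pm 1$ for a prime $q^{\prime }|M^{\prime }$. By the Brun--Titchmarsh
inequality, this happens for a fraction $O(d^{-1}\log \log M_{0})$ of the
$M^{\prime }\leq 2M_{0}/q$. Summing over the prime powers $d|q-1$, we find that
$\log \gcd (q-1,t_{\ast })$ has mean $O((\log \log M_{0})^{2})$. The gcd is thus below
$q^{1/12}$ for all but a fraction $o(1)$ of the $M^{\prime }$, uniformly in $q$. The
order of $A$ mod $q$ divides $q-1$ and is at least $q^{1/3}$, so (i) follows. Since
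$\sum 1/q$ is bounded for fixed $\eta $, the exceptions add up to $o(1)$.\newline

Let $M$ be good, with $q$ chosen, and let $\Psi =P_{\ast }\Psi $ satisfy (\ref{bad}).
We first remove the large values of $|\Psi (x)|$. Let $\Pi $ denote averaging over
cosets of $q^{-1}{\bf Z}^{2}$ in $X$, and let $\Theta $ be the time average of the
translations by $A^{t}\tau $, both acting on scalar functions on $X$. On the kernel of
$\Pi $, the eigenvalues of $\Theta $ are the time averages of
${\rm e}(\xi \wedge A^{t}m/M)$ with $\xi \not\equiv 0$ mod $q$. Restrict $t$ to a
residue class mod $t_{\ast }$. The factor with modulus $M^{\prime }$ is then constant.
The factor with modulus $q$ has the form ${\rm e}((a\theta ^{j}+b\theta ^{-j})/q)$,
where $\theta $ has order at least $q^{1/4}$. Here $(a,b)\not\equiv 0$, since $m$ is
not an eigenvector mod $q$ for large $q$. Bourgain's theorem \cite{bou} then gives
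$\Vert \Theta (1-\Pi )\Vert =o(1)$.

Put $D=5/\delta $. Let $\Psi _{2}$ be the restriction of $\Psi $ to the set where
$|\Psi |^{2}>D^{2}\Pi (|\Psi |^{2})$, and $\Psi _{1}=\Psi -\Psi _{2}$. This set is
$A$-invariant and fills at most a fraction $D^{-2}$ of each coset, so that
$\Vert \Pi |\Psi _{2}|\Vert \leq 1/D$. For $\Psi ^{\prime }=\Psi $ or $\Psi _{1}$, the
invariance of the norms gives
\[
|\langle \Psi ^{\prime }|W(\pm \tau )|\Psi _{2}\rangle |\leq
\sum_{x}|\Psi ^{\prime }(x\pm A^{t}\tau )|\,|\Psi _{2}(x)|
\]
for every $t$. Averaging over $t$ bounds this by $1/D+o(1)$. For large $M_{0}$, we
obtain an eigenvector $\Psi _{1}$ of norm at most one with
\begin{equation}
|\langle \Psi _{1}|W(\tau )|\Psi _{1}\rangle |\geq \delta /2,\qquad
|\Psi _{1}|^{2}\leq D^{2}\,\Pi (|\Psi |^{2}).  \label{trunc}
\end{equation}

Now let $W_{j}=U^{-t_{j}}P_{\ast }W(\tau )P_{\ast }U^{t_{j}}$, $j=1,\ldots ,K$,
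multiplied by a common phase that makes their expectation value in $\Psi _{1}$
positive. For even $r$, the $r$th power of
$\sum_{j}(W_{j}+W_{j}^{\dagger })/(2K)$ has expectation value at least
$(\delta /2)^{r}$. In its expansion, the terms with a repeated index have total weight
at most $r^{2}/K$. The others group into operators $Y=\sum_{\sigma }W_{\sigma }/r!$,
where $W_{\sigma }$ runs over the $r!$ orderings of a given choice of factors $W_{j}$
or $W_{j}^{\dagger }$. All these orderings produce the same displacement in the BZ. By
(\ref{trunc}), $\Vert Y\Psi _{1}\Vert ^{2}$ is therefore at most $D^{2}$ times the
largest coset average of ${\rm Tr}(Y^{\dagger }Y)[x]$. Hence
\begin{equation}
(\delta /2)^{r}\leq \frac{r^{2}}{K}+D\left( \frac{p}{r!}+\epsilon _{M}\right) ^{1/2},
\qquad \epsilon _{M}=\max \left| \Pi \,{\rm Tr}
(W_{\sigma ^{\prime }}^{\dagger }W_{\sigma })[x]\right| .  \label{key}
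\end{equation}
The maximum is over the choices of factors, the orderings
$\sigma \neq \sigma ^{\prime }$, and all cosets in the BZ. Since $r!$ grows faster than
any exponential, we can fix $r$, and then $K$, so that (\ref{key}) forces
$\epsilon _{M}$ to exceed a positive constant. It remains to prove that
\begin{equation}
M_{0}^{-1}\sum_{M\ {\rm good}}\epsilon _{M}\rightarrow 0.  \label{goal}
\end{equation}

To show this, fix the factors and the two orderings, for which there are finitely many
choices. Put $\tau _{j}=\pm A^{-t_{j}}\tau $, with the minus sign for
$W_{j}^{\dagger }$, and $x_{J}=x+\sum_{j\in J}\tau _{j}$. The sets $J$ of indices already
applied in $W_{\sigma }$ form a chain from the empty set to the full one, and
$W_{\sigma ^{\prime }}^{\dagger }$ leads back along a second chain. By (\ref{mat}), the
trace in (\ref{key}) is, up to a phase independent of $x$, the trace of a product of
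$2r$ matrices
\begin{equation}
P_{\ast }[A^{t^{\prime }}x_{J}]\,G_{t^{\prime }}(x_{J})\,G_{t}(x_{J})^{-1}\,
P_{\ast }[A^{t}x_{J}].  \label{prop}
\end{equation}
There is one for each vertex $J$ of this closed path, and $t,t^{\prime }$ are the times of
the two steps meeting at $J$. If $t<t^{\prime }$, (\ref{prop}) is the ordered product of
the contractions $G_{1}(A^{s}x_{J})P_{\ast }[A^{s}x_{J}]$, $t\leq s<t^{\prime }$.
Otherwise it is the adjoint of such a product, or a single projector.

Since $\sigma \neq \sigma ^{\prime }$, some vertex $J_{0}$ belongs to only one chain. Its
times $t,t^{\prime }$ differ, and we put $s_{0}=\min (t,t^{\prime })+3T$. The integers
$|s_{0}-t_{j}|/T$ are distinct and at least $3$. By \cite{vdc}, the $r$ points
$\zeta _{j}=A^{s_{0}}\tau _{j}$ become independent and uniform on ${\cal T}$ as $M$
varies.

We shall eliminate all times except those in the window $[s_{0},s_{0}+L)$, with $L$ fixed.
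The idea is adapted from Spiegelhofer's removal of blocks of digits in the Thue--Morse
sequence \cite{sp}. Cut the time axis on both sides of the window into blocks of length
$2l$, where $l=\lfloor \log q/(5\log |\lambda |)\rfloor $. A number $b$ of blocks,
depending only on $K$ and $\eta $, covers all the other times involved. On inserting sums
over matrix indices at the cuts and between the factors (\ref{prop}), the trace becomes a
sum of at most $C$ terms
\begin{equation}
F(A^{s_{0}}x)\prod_{i=1}^{b}f_{i}(x),\qquad |f_{i}|\leq 1,\qquad
|f_{i}(x+y)-f_{i}(x)|\leq C\sum_{s\in {\rm block}\ i}|A^{s}y|.  \label{cut}
\end{equation}
Here $F(x)$ is a product of entries of $G_{L}P_{\ast }$, or their conjugates, at the points
$x+\sum_{j\in J}\zeta _{j}$, and the vertex $J_{0}$ contributes {\em exactly one} entry. From
now on, constants may depend on $r$ and $b$, but not on $L$. The trace is
${\bf Z}^{2}$-periodic and $q$ does not divide $p$, so we may take the average over a coset
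of $(p/q){\bf Z}^{2}$ in ${\cal T}$.

Fix a small $\varepsilon >0$. We choose independent random shifts
$y_{i}\in (p/q){\bf Z}^{2}$ as follows.

For the block just after the window ($i=1$), $A^{s_{0}+L}y_{1}$ is the lattice point nearest
to $ae_{-}$, with $a$ uniform in $[0,\varepsilon ]$. For the block just before it ($i=2$),
$A^{s_{0}}y_{2}$ is chosen in the same way near $ae_{+}$. In both cases the last sum in
(\ref{cut}) is $O(\varepsilon +q^{-3/5})$.

For any other block, with center $s_{i}$, we take $A^{s_{i}}y_{i}$ to be $p/q$ times a uniform
integer point of $[1,q^{3/4}]^{2}$. The sum in (\ref{cut}) is then $O(q^{-1/20})$. Moreover,
$A^{s_{0}}y_{i}$ becomes uniform on ${\cal T}$. Indeed, for fixed $\xi \neq 0$ we have
$|A^{s_{i}-s_{0}}\xi |\geq q^{3/5}/C_{\xi }$, since $|s_{i}-s_{0}|\geq 3l$. By (ii), the least
residue of this vector mod $q$ has length above $q^{1/3}$. Summing a geometric series, we find
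that the mean of ${\rm e}(\xi \wedge A^{s_{0}}y_{i}/p)$ is $O(q^{-1/12})$.

Replacing $x$ by $x+\sum_{i}y_{i}$ does not change the coset average of (\ref{cut}). Up to an
error $C\varepsilon +o(1)$, we may then drop $y_{i}$ from the argument of $f_{i}$. One
application of the Cauchy--Schwarz inequality for each $y_{i}$ removes all the $f_{i}$
\cite{gow}. For fixed $L$, the remaining average over $x$ tends to an integral, uniformly in
the coset and in $\zeta $. The coset average of (\ref{cut}) is thus bounded in modulus by
\begin{equation}
C\varepsilon +o(1)+\left[ {\bf E}\,\Phi (h,\zeta )\right] ^{2^{-b}},\qquad
\Phi (h,\zeta )=\left| \int_{{\cal T}}\partial _{h_{1}}\cdots \partial _{h_{b}}F(x)\,dx
\right| .  \label{box}
\end{equation}
Here $h_{i}$ is the difference of two independent copies of $A^{s_{0}}y_{i}$, and ${\bf E}$ is
the mean over the $h_{i}$.

The function $\Phi $ is continuous and nonnegative. As $M_{0}\rightarrow \infty $, the points
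$h_{3},\ldots ,h_{b}$ become uniform, uniformly over good $M$. The limiting laws of $h_{1}$ and
$h_{2}$ are carried by segments, which we thicken. Add $aA^{-L}e_{+}$ to $h_{1}$ and
$a^{\prime }e_{-}$ to $h_{2}$, with $a,a^{\prime }$ independent and uniform in
$[0,\varepsilon ]$. The iterates of these vectors within the window have total length
$O(\varepsilon )$, so $\Phi $ changes by at most $C\varepsilon $, for every $L$. Since $A$
preserves area, $h_{1}$ and $h_{2}$ now have densities at most $C\varepsilon ^{-2}$. Extending
the sum to all $M$, and using the uniformity of $\zeta $, we obtain
\[
\limsup_{M_{0}\rightarrow \infty }M_{0}^{-1}\sum_{M\ {\rm good}}{\bf E}\,\Phi \leq
C\varepsilon +C\varepsilon ^{-4}\left( \int \Phi ^{2}\,dh\,d\zeta \right) ^{1/2}.
\]
The last integral is the average of a product of functions placed at the vertices of a cube of
dimension $r+b+1$. All of them are bounded by one, and those over $J_{0}$ are single entries
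$F_{L}$ or their conjugates. By Gowers' inequality \cite{gow}, the integral is at most
$\Vert F_{L}\Vert _{r+b+1}$. We now let $L\rightarrow \infty $, using (\ref{dec}), and then
$\varepsilon \rightarrow 0$. With (\ref{box}) and Jensen's inequality, this gives (\ref{goal}).
Since $\eta $ is arbitrary, the proof of (A) is complete.\newline

The sequence of Ref. \cite{dana} has density zero, so (C) needs a separate argument. Put
$M=k^{j}$ with $j=\lceil (n+1)/2\rceil $, so that $M^{2}$ is comparable to $N$. The identity
$(A-I)^{2}=\pm kA$ shows that $X\subset M^{-1}{\bf Z}^{2}/{\bf Z}^{2}$ for every allowed BC. It
also gives $Bm=A^{-j}\mu /M$, where $\mu $ is an integer vector with $0<|\mu |\leq C|m|$ for
$m\neq 0$. For orbits $O,O^{\prime }$ of $A$ mod $M$, let $\nu (O,O^{\prime })$ count the
$a\in O$ with $a+\mu \in O^{\prime }$. This number is unchanged by $\mu \rightarrow A\mu $. By
(\ref{move}), the matrix element of $W(Bm)$ between normalized eigenstates supported on $O$ and
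$O^{\prime }$ is at most $\nu (O,O^{\prime })/(|O||O^{\prime }|)^{1/2}$ in modulus. We claim that
\begin{equation}
\frac{\nu (O,O)}{|O|}\leq \frac{C|\mu |^{C}}{M},\qquad
\frac{\nu (O,O^{\prime })}{(|O||O^{\prime }|)^{1/2}}\leq \frac{C|\mu |^{C}}{M^{1/2}}.
\label{count}
\end{equation}

Modulo a prime $q|k$, the matrix $A$ is unipotent, so its periods modulo powers of $q$ are powers
of $q$. Orbits and counts therefore factor over these primes, and in proving (\ref{count}) we may
take $M$ to be a power of $q$. Choose $t_{0}\geq 1$ with $A^{t_{0}}\equiv I$ mod $4k$. The
binomial theorem gives
\begin{equation}
A^{t_{0}t}-I=t\,(A^{t_{0}}-I)\,Z_{t},  \label{lte}
\end{equation}
with $Z_{t}$ invertible over the $q$-adic integers. Hence an orbit of points of additive order
$M_{1}$ has length at least $M_{1}/C$. If $\nu \neq 0$, one of $a$ and $a+\mu $ has order at
least $M/|\mu |$. By symmetry, we may assume that $|O^{\prime }|\geq M/(C|\mu |)$.

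The invariant form $Q(a)=a\wedge Aa$ does not vanish at nonzero integer points. With
$\beta (a)=Q(a+\mu )-Q(a)-Q(\mu )$, one has
\begin{equation}
\beta (a)^{2}-\Delta \,(a\wedge \mu )^{2}=4Q(a)Q(\mu ).  \label{conic}
\end{equation}
The linear map $a\mapsto (\beta (a),a\wedge \mu )$ has determinant $\pm 2Q(\mu )$, so its fibers
modulo any integer have at most $2|Q(\mu )|$ points. Write the points of $O$ as
$a=(M/M_{1})a^{\prime }$, where $M_{1}$ is their order. For the points counted by $\nu $, both
$Q(a^{\prime })$ and $\beta (a^{\prime })$ are fixed mod $M_{1}$. By (\ref{conic}), there are at
most $CM_{1}^{1/2}$ values of $a^{\prime }\wedge \mu $ mod $M_{1}$. Thus
$\nu \leq C|\mu |^{2}|O|^{1/2}$, which gives the second bound in (\ref{count}).

For $O=O^{\prime }$, we have $a+\mu \equiv A^{t}a$ for some $t\geq 1$, and
$\beta (2a+\mu )\equiv 0$ mod $M$. Let $d=\gcd (a\wedge \mu ,M)$. The linear map above sends
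$2a+\mu \equiv (I+A^{t})a$ to zero mod $d$. Since $\mu \equiv (A^{t}-I)a$, it follows that
\[
2Q(\mu )\det (I+A^{t})\,\mu \equiv 0\ \ {\rm mod}\ d.
\]
The power of $q$ in $\det (I+A^{t})$ is bounded independently of $t$. For odd $q$, this
determinant is $4$ mod $q$. For $q=2$, write $t=2^{i}s$ with $s$ odd. Then $I+A^{t}$ is
$I+A^{2^{i}}$ times a matrix invertible mod $2$, and the nonzero integers $\det (I+A^{2^{i}})$
tend $2$-adically to $4$. Therefore $d\leq C|\mu |^{3}$. Given one solution with
$a\wedge \mu =y_{0}$, Eq. (\ref{conic}) shows that all others have $a\wedge \mu =y$ with
$\Delta (y-y_{0})(y+y_{0})\equiv 0$ mod $M$. This leaves at most $4\Delta d$ values of $y$. Hence
$\nu (O,O)\leq C|\mu |^{5}$, which proves the first bound in (\ref{count}). Summing over the
Fourier modes of $f$ gives the first part of (C).\newline

For the second part, we bound the degeneracies. Conjugation by $U_{A}^{t}$ permutes, up to
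phases, the $N^{2}$ operators $W(Bm)$, $m$ mod $N$, which form a basis of the matrices on
${\cal S}^{\prime }$. Its trace is $|{\rm Tr}\,U_{A}^{t}|^{2}$. Counting the fixed $m$ with
(\ref{lte}), we get $|{\rm Tr}\,U_{A}^{t}|\leq C\gcd (t,k^{n})$. Every multiplicity at
$\kappa =0$ is at most the time average of this bound, and so at most $Cn^{C}$. Having a root of
larger multiplicity is an algebraic condition on the characteristic polynomial, whose
coefficients are analytic in $\kappa $. For each $n$ and BC, it can thus hold for only countably
many $\kappa $. For all other $\kappa $, every eigenstate is supported on at most $Cn^{C}$ orbits,
since its restrictions to orbits are orthogonal eigenvectors with one eigenvalue. The second bound
in (\ref{count}) now completes the proof of (C). Exceptional strengths do occur. For
${\rm Tr}(A)<-2$ one has $B\rightarrow 0$, and the eigenstates $\sum_{x\in X}\chi (x)$ of the
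example in (B) concentrate at the origin.\newline

In conclusion, the reduction to fixed BCs holds for every invariant lattice in the BZ, and it
allows one to decide when all eigenstates equidistribute in the resulting classical limit. For
almost all scale factors, the only obstruction is a band on which the stable and unstable
holonomies commute. Although the allowed BCs form a finite set, the topology of the whole BZ enters
here: for $p=1$, its Chern index enforces equidistribution for {\em every} smooth perturbation. The
classical map of ${\cal R}_{M}(U)$ is a finite cover of the original one. It differs from the cat
map by $O(1/M)$, but its derivative does not converge to $A$ unless the perturbation is trivial, and
it keeps any elliptic islands, with areas proportional to $\hbar ^{\prime }$. Our results concern
this limit, at fixed $p$, and do not settle the limit $p\rightarrow \infty $ for a fixed nonlinear
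map. Two further questions remain open: the rate of convergence in (A), and whether the absence of
a flat band suffices for all eigenstates along the particular sequence $N=k^{n}p$.

\end{document}
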